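\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Closed-Form Expressions of Optimal Degree for the Noncompact Part of $Sp(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncompact Iwasawa factor of the real symplectic group is written as a
diagonal matrix times six shears, two of which are constant. The expression is
global, has no redundant parameters, and has degree at most four in the
unipotent parameters for every $n$, compared with $2n-1$ for the exponential
form and $n-1$ for the block form. For all sufficiently large $n$ degree three
is shown to be impossible, however many parameters are used.
\end{abstract}

Habib and Ryne \cite{habib} obtain the Lyapunov exponents of a Hamiltonian
system by following $M\tilde M$, where $M\in Sp(2n)$ is the tangent map and the
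tilde denotes transposition. For this they need explicit coordinates on the
noncompact part of the group. Gjaja \cite{gjaja} supplied them for all $n$ from
the Iwasawa decomposition. His expression is a diagonal matrix times a
unipotent matrix whose entries are polynomials of degree $2n-1$ in $n^2$
parameters. The block form of the same decomposition \cite{arvind}, which
underlies the later algorithms \cite{tam,benzi,houde}, contains an $n\times n$
unitriangular matrix together with its inverse, and has degree $n-1$ for
$n\ge3$. Jin, Lin and Xiao \cite{jin} reach a bounded degree by giving up both
uniqueness and the Iwasawa form. They write $M\tilde M=\tilde LL$ with $L$ a
product of three shears, using $\frac32n(n+1)$ parameters for a space of
dimension $n(n+1)$. I know of no earlier coordinates on the Iwasawa factor whose
degree stays bounded as $n$ grows. In this note I construct coordinates of
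degree at most four, and prove that four is the least possible degree for all
large $n$.

I first fix the notation, following \cite{gjaja}. Let $e_{ij}$ be the
$2n\times2n$ matrix units. The nilpotent Iwasawa algebra $N$ is spanned by
\begin{equation}
n_{ij}=e_{ij}-e_{n+j,n+i}\quad(i<j),\qquad
m_{ij}=e_{i,n+j}+e_{j,n+i}\quad(i\le j),
\end{equation}
with $1\le i,j\le n$. The exponential map from $N$ to the group
$\mathcal N=e^N$ is bijective, and both it and its inverse are polynomial. By
the Iwasawa decomposition \cite{helgason}, $\tilde M=KDU$ in exactly one way,
where $K$ is orthogonal and symplectic, $U\in\mathcal N$, and
$D=\operatorname{diag}(\lambda_1,\ldots,\lambda_n,
\lambda_1^{-1},\ldots,\lambda_n^{-1})$ with all $\lambda_i>0$.

If the basis vectors are listed in the order $1,\ldots,n,2n,\ldots,n+1$, the
matrices of $N$ become strictly upper triangular. It is convenient to label the
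generators by their position in this ordering:
\begin{equation}
g_{ik}=\begin{cases}
n_{ik},& i<k\le n,\\
m_{i,2n+1-k},& n<k<2n+1-i,\\
\frac12m_{ii},& k=2n+1-i,
\end{cases}
\qquad 1\le i\le n.
\end{equation}
Then $g_{ik}$ occupies the positions $(i,k)$ and $(2n+1-k,2n+1-i)$. Both lie at
the \emph{height} $k-i$ above the diagonal, and heights add under matrix
multiplication. Define
\begin{equation}
P=\sum_{k-i\ \mathrm{odd}}p_{ik}\,g_{ik},\qquad
Q=\sum_{\substack{k-i\ \mathrm{odd}\\ k<2n+1-i}}q_{ik}\,g_{ik},\qquad
Y=\sum_{i=1}^n g_{i,i+1}.
\label{eq:PQY}
\end{equation}
There are $n(n+1)/2$ real parameters $p_{ik}$ and $n(n-1)/2$ real parameters
$q_{ik}$, while $Y$ is constant. A subscript $o$ or $e$ will denote the part of
such a sum in which $i$ is odd or even.

When $k-i$ is odd, the rows occupied by $g_{ik}$ have the parity of $i$ and the
columns have the opposite parity. The product of two matrices with the same
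subscript is therefore zero. In particular $I+P_o=e^{P_o}$ is a shear belonging
to $\mathcal N$, and the same holds for the other five parts. The closed form
can now be stated.

\emph{For every $n\ge1$, each noncompact Iwasawa factor is given, for exactly
one choice of $\lambda_i>0$ and $p_{ik},q_{ik}\in\R$, by}
\begin{equation}
DU=D\,(I+P_o)(I+Y_e)(I+Q_o)(I+P_e)(I+Y_o)(I+Q_e).
\label{eq:main}
\end{equation}
\emph{The entries of $U$ have total degree at most four, and the $p_{ik}$ and
$q_{ik}$ are polynomials in these entries.}

The matrix followed in \cite{habib} is then
\begin{equation}
M\tilde M=\tilde UD^2U,
\end{equation}
which has degree at most eight in $p$ and $q$ for any number of degrees of
freedom. The initial condition $M=I$ corresponds to $D=I$, $P=-Y$, $Q=0$.

The bound on the degree holds because only four of the shears in
Eq.~(\ref{eq:main}) vary. What has to be shown is that $(p,q)\mapsto U$ is a
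bijection onto $\mathcal N$ with polynomial inverse. The even heights, which are
absent from Eq.~(\ref{eq:PQY}), will come from commutators with the constant
shears. Nikolov \cite{nikolov} used commutators with fixed elements and
induction on the height in a similar way to factor finite classical groups.

Put $R=P+Q+Y_e$, so that $(P,Q)\mapsto(R,Q)$ is an invertible affine change of
parameters. Since matrices with the same subscript annihilate each other,
\begin{equation}
U(I-Y_o)=(I+R_o)\,\Gamma(Y_e,Q_o)\,(I+R_e)\,\Gamma(Y_o,Q_e),
\label{eq:regroup}
\end{equation}
where, for $y^2=z^2=0$,
\begin{equation}
\Gamma(y,z)=(I-z)(I+y)(I+z)(I-y)=I+[y,z]-yzy-zyz+zyzy.
\label{eq:gamma}
\end{equation}
Give the coefficient of $g_{ik}$ the weight $k-i$ in $R$, and the weight
$k-i+1$ in $Q$. In each of the four factors of Eq.~(\ref{eq:regroup}), every
term other than $I$ has positive height, and this height is at least the weight
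of each parameter in the term. The inequality is strict for the last three terms
of Eq.~(\ref{eq:gamma}). It is also strict for any product of two or more terms
other than $I$. Now expand $W=\log\big(U(I-Y_o)\big)\in N$ and use
$[Y_e,Q_o]+[Y_o,Q_e]=[Y,Q]$. The part of height $h$ is
\begin{equation}
W^{(h)}=\big(R+[Y,Q]\big)^{(h)}
+(\text{a polynomial in the parameters of weight}<h).
\label{eq:triangular}
\end{equation}

For odd $h$ the first term is $R^{(h)}$. For even $h$ it is $[Y,Q^{(h-1)}]$.
Direct multiplication gives, for the generators that occur in $Q$,
\begin{equation}
[Y,g_{ik}]=g_{i-1,k}\mp g_{i,k+1},\qquad g_{0k}=0,
\end{equation}
with the upper sign for $k\le n$ and the lower sign for $k>n$. The assignment
$g_{ik}\mapsto g_{i,k+1}$ is a bijection from the generators of height $h-1$ in
$Q$ to all the generators of height $h$. When these are ordered by $i$, the map
$Q^{(h-1)}\mapsto[Y,Q^{(h-1)}]$ is thus triangular with diagonal entries
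$\pm1$. For either parity, then, the first term of Eq.~(\ref{eq:triangular}) is
an invertible linear function of the parameters of weight $h$, with constant
coefficients. Given any $W\in N$, the equations can be solved in turn for
$h=1,\ldots,2n-1$. The solution is unique and polynomial in $W$. Since
$W\mapsto U=e^W(I+Y_o)$ is a bijection from $N$ to $\mathcal N$ with polynomial
inverse, the statement is proved.

I turn next to the question of whether the degree can be lowered further.

\emph{There is an absolute constant $n_0$ such that, for $n\ge n_0$ and any
$\ell$, the image of every polynomial map $U:\R^\ell\to\mathcal N$ with entries
of degree at most three has measure zero in $\mathcal N$. The degree four in
Eq.~(\ref{eq:main}) is therefore optimal for all $n\ge n_0$.}

The constants used in the proof are
\begin{equation}
\delta=\frac1{250000},\quad \nu=\frac{18}{\delta}+1,\quad
r_\nu=1,\quad r_{j-1}=4r_j^2,\quad n_0=\frac{r_1}{\delta}.
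\label{eq:constants}
\end{equation}
This $n_0$ is enormous, and no attempt has been made to reduce it. The argument
does not determine the least degree for $n<n_0$.

In the original ordering of the basis, the diagonal $n\times n$ blocks of
$U(x)$ are an upper unitriangular matrix $A(x)$ and $\tilde A(x)^{-1}$. Both $A$
and $A^{-1}$ thus have degree at most three. As a manifold, $\mathcal N$ is the
product of the unitriangular group and the space of symmetric matrices. By
Sard's theorem it is therefore enough to show that the differential of $A$ is
nowhere surjective. Suppose that it is surjective at some point. After
translating $x$ and multiplying $A$ by a constant unitriangular matrix, the
point is $x=0$ and $A(0)=I$. The directional derivative
\begin{equation}
X(v)=\partial_vA(0),\qquad v\in\R^\ell,
\end{equation}
then runs over all strictly upper triangular matrices acting on $E=\R^n$. I
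shall find a subspace of small codimension on which $X(v)$ obeys too many linear
conditions. The first step is the following claim.

\emph{There are subspaces $F_{ab}\subset E$, $0\le a,b\le3$, nondecreasing in
each index and with $F_{30}=F_{03}=E$, and a subspace $T'\subset\R^\ell$ of
codimension at most $202\,\delta n^2$, such that for every $v\in T'$ there are
linear maps $\phi_{ab}:F_{ab}\to E$ satisfying}
\begin{subequations}
\label{eq:compat}
\begin{gather}
\phi_{30}=0,\qquad\phi_{03}=-X(v),
\label{eq:ends}\\
(\phi_{ab}-\phi_{a'b'})F_{a'b'}\subset F_{a-1,b-1}
\qquad(a'\le a,\ b'\le b).
\label{eq:nested}
\end{gather}
\end{subequations}
Here and below a space with a negative index is zero. The proof lowers the
degrees of relations, as Cohn's weak algorithm \cite{cohn} does for noncommuting
variables. To do so with commuting variables it differentiates on a subvariety
of small codimension, a device familiar from work on tensor ranks \cite{ranks}.

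Let $\mathcal J$ be an ideal of $\R[x]$ generated by $c$ polynomials
$f_1,\ldots,f_c$ that vanish at $0$. Let $G_{ab}$ be the space of pairs $(u,w)$
of $E$-valued polynomials such that
\begin{equation}
\deg u\le a,\qquad\deg w\le b,\qquad Aw\equiv u\pmod{\mathcal J},
\label{eq:G}
\end{equation}
and let $F_{ab}$ be the space of their values $w(0)$. These spaces can only grow
when $a$, $b$ or $\mathcal J$ grows. The vectors $v$ with
$\partial_vf_i(0)=0$ for all $i$ form a subspace $T$ of codimension at most $c$.
For $v\in T$, Eq.~(\ref{eq:G}) implies
\begin{equation}
u(0)=w(0),\qquad\partial_vu(0)=\partial_vw(0)+X(v)w(0).
\label{eq:jet}
\end{equation}
For each $e\in F_{ab}$ choose, linearly in $e$, a pair
$(u^e_{ab},w^e_{ab})\in G_{ab}$ with value $e$. Take $(Ae,e)$ in $G_{30}$ and
$(e,A^{-1}e)$ in $G_{03}$; these pairs are available for all $e\in E$ by the
assumption on the degrees. Put $\phi_{ab}e=\partial_vw^e_{ab}(0)$. Then
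Eq.~(\ref{eq:ends}) holds.

Consider one of the $100$ choices of $a'\le a$ and $b'\le b$. For
$e\in F_{a'b'}$ the difference
$(u^e,w^e)=(u^e_{ab}-u^e_{a'b'},\,w^e_{ab}-w^e_{a'b'})$ lies in $G_{ab}$ and
vanishes at $0$. The failure of Eq.~(\ref{eq:nested}) is measured by the
bilinear map
\begin{equation}
\beta:F_{a'b'}\times T\to E/F_{a-1,b-1},\qquad
\beta(e,v)=\partial_vw^e(0)\bmod F_{a-1,b-1}.
\end{equation}
If $b=0$ then $w^e=0$, and if $a=0$ then $u^e=0$. In both cases $\beta=0$, in
the second by Eq.~(\ref{eq:jet}). Call $\mathcal J$ \emph{final} if, for all
$100$ choices, the linear map $v\mapsto\beta(\cdot,v)$ has rank at most
$2\delta n^2$. For a final ideal the common kernel $T'$ of these maps has
codimension at most $c+200\,\delta n^2$ in $\R^\ell$, and
Eqs.~(\ref{eq:compat}) hold on it. The claim will follow once a final ideal with
$c\le2\delta n^2$ is found.

Suppose that $\mathcal J$ is not final, and let $r,t$ be positive integers with
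$rt\le\delta n$. I show that $\mathcal J$ can be enlarged to an ideal with at
most $(r+1)c+tn$ generators, all vanishing at $0$, so that
\begin{equation}
\Phi=\sum_{0\le a,b\le2}\dim F_{ab}
\end{equation}
increases by at least $rt$. Take a $\beta$ for which the rank exceeds
$2\delta n^2$; necessarily $a,b\ge1$. For a basis $e_1,e_2,\ldots$ of
$F_{a'b'}$ put
\begin{equation}
T_i=\{v\in T:\beta(e_k,v)=0\ \text{for all}\ k<i\},\qquad
S_i=\beta(e_i,T_i).
\end{equation}
The rank equals $\sum_i\dim S_i$, a sum of at most $n$ terms each of which is at
most $n$. Hence $\dim S_i\ge\delta n$ for at least $\delta n$ indices. Select
$t$ of them, $i_1<\cdots<i_t$.

There are $v_1,\ldots,v_r\in T$ for which the $rt$ vectors
$\beta(e_{i_k},v_j)$ are linearly independent. To construct them, start with all
$v_j=0$, and at stage $k=1,\ldots,t$ add an element of $T_{i_k}$ to each $v_j$
in turn. This leaves the vectors from the earlier stages unchanged. It moves
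$\beta(e_{i_k},v_j)$ over a coset of $S_{i_k}$, which has dimension at least
$rt$ and so is not contained in the span of the fewer than $rt$ vectors already
obtained.

Now adjoin to the generators of $\mathcal J$ the $rc$ polynomials
$\partial_{v_j}f_i$ and the $tn$ components of the vectors $w^e$,
$e=e_{i_1},\ldots,e_{i_t}$. All of them vanish at $0$. For these $e$,
\begin{equation}
A\,\partial_{v_j}w^e-\partial_{v_j}u^e
=\partial_{v_j}(Aw^e-u^e)-(\partial_{v_j}A)\,w^e,
\end{equation}
and both terms on the right have their components in the enlarged ideal. Thus
$(\partial_{v_j}u^e,\partial_{v_j}w^e)$ belongs to the new $G_{a-1,b-1}$. The
$rt$ values $\partial_{v_j}w^e(0)$ are independent modulo the old
$F_{a-1,b-1}$, so $\Phi$ increases as asserted.

Begin with $\mathcal J=0$ and repeat this enlargement as long as the ideal is
not final. At step $j\le\nu$ use $r=r_j$ from Eq.~(\ref{eq:constants}) and
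$t=\lfloor\delta n/r_j\rfloor$. Because $n\ge n_0$, one has $t\ge1$ and
$rt\ge\delta n/2$. The numbers of generators satisfy $c_0=0$ and, by induction,
\begin{equation}
c_j\le2r_jc_{j-1}+\frac{\delta n^2}{r_j}\le\frac{2\delta n^2}{r_j}.
\end{equation}
After $\nu$ steps $\Phi$ would be at least $\nu\delta n/2>9n$, which is
impossible. The process therefore stops earlier, at a final ideal with
$c\le2\delta n^2$, and the claim is proved.

The second step converts Eqs.~(\ref{eq:compat}) into linear conditions on
$X(v)$. Form the external direct sum $H=\bigoplus_{0\le a,b\le2}F_{ab}$, and let
$C:H\to E$ add the components. The image of $C$ is $F_{22}$. Let $H'_a$ be the
sum of the summands whose first index is at most $a$, and $H''_b$ the sum of
those whose second index is at most $b$. Then the following holds.

\emph{If a linear map $\Theta:H\to H$ preserves all $H'_a$ and $H''_b$, and
$\theta:E\to E$ satisfies $C\Theta=\theta C$, then}
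\begin{equation}
\Tr\big(\theta X(v)\big)=0\qquad\text{for all }v\in T'.
\label{eq:trace}
\end{equation}

Fix $v\in T'$ and write $X=X(v)$. Use Eq.~(\ref{eq:nested}) to compare
$\phi_{ab}$ and $\phi_{30}$ with $\phi_{3b}$, and then to compare $\phi_{ab}$
and $\phi_{03}$ with $\phi_{a3}$. This gives
\begin{equation}
\phi_{ab}e\in F_{2,b-1},\qquad\phi_{ab}e+Xe\in F_{a-1,2}
\qquad(e\in F_{ab}).
\label{eq:sides}
\end{equation}
The case $a=b=3$ shows that $XE\subset F_{22}$. Let $\phi:H\to E$ act as
$\phi_{ab}$ on the summand $F_{ab}$. For $z\in H'_a\cap H''_b$,
Eq.~(\ref{eq:nested}) gives $\phi z\equiv\phi_{ab}Cz$ modulo $F_{a-1,b-1}$, so
that
\begin{equation}
\phi\,(\ker C\cap H'_a\cap H''_b)\subset F_{a-1,b-1}.
\label{eq:kernel}
\end{equation}

I now construct two operators $\Lambda',\Lambda''$ on $H$. They are modeled on
the state matrices of a transfer function and of its inverse in realization
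theory \cite{bart}. Any two flags in a vector space have a common adapted basis,
so $\ker C$ has a basis that contains a basis of each $\ker C\cap H'_a$ and of
each $\ker C\cap H''_b$. For a vector $z$ of this basis take the least $a$ and
$b$ with $z\in H'_a\cap H''_b$. Let $\Lambda'z=\Lambda''z$ be the vector
$\phi z$, placed in the summand $F_{a-1,b-1}$ as Eq.~(\ref{eq:kernel}) allows.

Next extend this basis to a basis of $H$ adapted to the $H'_a$. For an added
vector $z\in H'_a$, with $a$ least, let $\Lambda'z$ be $\phi z+XCz$, placed in
the summand $F_{a-1,2}$. Separately, extend the basis of $\ker C$ to a basis
adapted to the $H''_b$. For an added vector $z\in H''_b$, with $b$ least, let
$\Lambda''z$ be $\phi z$, placed in the summand $F_{2,b-1}$. Both placements are
allowed by Eq.~(\ref{eq:sides}). By construction,
\begin{equation}
\Lambda'H'_a\subset H'_{a-1},\qquad
\Lambda''H''_b\subset H''_{b-1},\qquad
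C(\Lambda'-\Lambda'')=XC.
\end{equation}
Since $\Lambda'-\Lambda''$ vanishes on $\ker C$, it equals $BC$ for some
$B:F_{22}\to H$, and $CB=X$ on $F_{22}$. The operators $\Theta\Lambda'$ and
$\Theta\Lambda''$ each lower a flag and are therefore traceless. Hence
\begin{equation}
0=\Tr_H(\Theta BC)=\Tr_{F_{22}}(C\Theta B)=\Tr_{F_{22}}(\theta X)
=\Tr_E(\theta X),
\end{equation}
where the last equality holds because $\theta X$ maps $E$ into $F_{22}$. This
proves Eq.~(\ref{eq:trace}).

The last step is to count the conditions. The pairs $(\Theta,\theta)$ are the
endomorphisms of the diagram
\begin{equation}
\begin{array}{ccccccccc}
H'_0&\hookrightarrow&H'_1&\hookrightarrow&H&\hookleftarrow&H''_1&
\hookleftarrow&H''_0\\
&&&&\downarrow&&&&\\
&&&&E&&&&
\end{array}
\label{eq:quiver}
\end{equation}
in which the vertical arrow is $C$. This is a representation of a quiver of
Dynkin type $E_6$. Gabriel's theorem \cite{gabriel} states that, over any field,
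the dimension vector gives a bijection between the isomorphism classes of
indecomposable representations of such a quiver and the positive roots. At the
vertex occupied by $E$, twenty positive roots of $E_6$ have coefficient $1$, one
has coefficient $2$, and the rest have coefficient $0$ \cite{bourbaki}. These
coefficients sum to $22$, while $\dim E=n$. So in a decomposition of the diagram
into indecomposables, some summand with nonzero $E$-component occurs with
multiplicity $\mu\ge n/22$.

Every real antisymmetric $\mu\times\mu$ matrix $\Omega$ defines an endomorphism
$(\Theta,\theta)$ that mixes these $\mu$ copies and is zero on the other
summands. If $\Omega\ne0$, then $\theta$ has a nonreal eigenvalue and cannot be
upper triangular. The functional $Z\mapsto\Tr(\theta Z)$ is then nonzero on the
strictly upper triangular matrices. By Eq.~(\ref{eq:trace}), $X(T')$ thus has
codimension at least
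\begin{equation}
\frac{\mu(\mu-1)}2\ge\frac{n^2}{968}-\frac n{44}>\frac{n^2}{1000}
\end{equation}
among those matrices, the last inequality being valid for $n\ge700$. But $X$ is
surjective, so this codimension is at most that of $T'$, which is at most
$202\,\delta n^2<n^2/1000$. The contradiction establishes that the degree four
is optimal.

The proof also shows why the threshold falls at four. For maps of degree four
each horizontal arm of (\ref{eq:quiver}) gains a vertex. The diagram becomes the
extended Dynkin diagram of $E_7$, which has infinitely many indecomposable
representations, and no summand is forced to repeat.

I close by writing out Eq.~(\ref{eq:main}) for $Sp(4)$, in the original ordering
of the basis. With $p=p_{12}$, $r=p_{14}$, $s=p_{23}$ and $q=q_{12}$,
\begin{equation}
DU=D\begin{pmatrix}
1&p+q+1&r-p(q+1)-s(p+q)&p+s(p+q)\\
0&1&-(q+s+1)&s+1\\
0&0&1&0\\
0&0&-(p+q+1)&1
\end{pmatrix}.
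\end{equation}
The parameters $s,q,p,r$ are read off in turn from $U_{24}$, $U_{23}$, $U_{12}$
and $U_{13}$. This matrix is quadratic, whereas its counterpart in \cite{gjaja}
is cubic. Degree two is the least possible for $Sp(4)$, because the relation
$U_{23}=U_{14}-U_{12}U_{24}$ prevents $\mathcal N$ from being an affine space of
matrices.

\begin{thebibliography}{99}
\bibitem{habib} S. Habib and R. D. Ryne, ``Symplectic calculation of Lyapunov
exponents,'' Phys. Rev. Lett. \textbf{74}, 70 (1995); arXiv:chao-dyn/9406010.
\bibitem{gjaja} I. Gjaja, ``Closed-form expressions for the noncompact part of
$Sp(2n)$,'' arXiv:chao-dyn/9602013.
\bibitem{arvind} Arvind, B. Dutta, N. Mukunda and R. Simon, ``The real
symplectic groups in quantum mechanics and optics,'' arXiv:quant-ph/9509002.
\bibitem{tam} T.-Y. Tam, ``Computing Iwasawa decomposition of a symplectic
matrix by Cholesky factorization,'' Appl. Math. Lett. \textbf{19}, 1421 (2006).
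\bibitem{benzi} M. Benzi and N. Razouk, ``On the Iwasawa decomposition of a
symplectic matrix,'' Appl. Math. Lett. \textbf{20}, 260 (2007).
\bibitem{houde} M. Houde, W. McCutcheon and N. Quesada, ``Matrix decompositions
in quantum optics: Takagi/Autonne, Bloch--Messiah/Euler, Iwasawa, and
Williamson,'' arXiv:2403.04596.
\bibitem{jin} P. Jin, Z. Lin and B. Xiao, ``Optimal unit triangular
factorization of symplectic matrices,'' arXiv:2108.00223.
\bibitem{helgason} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces} (Academic Press, New York, 1978), Chap.~VI.
\bibitem{nikolov} N. Nikolov, ``A product decomposition for the classical
quasisimple groups,'' arXiv:math/0510173, Proposition~1.
\bibitem{cohn} P. M. Cohn, \emph{Free Rings and Their Relations}, 2nd ed.
(Academic Press, London, 1985), Chap.~2.
\bibitem{ranks} A. Cohen and G. Moshkovitz, ``Structure vs.\ randomness for
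bilinear maps,'' Proc. STOC (2021); K. Adiprasito, D. Kazhdan and T. Ziegler,
``On the Schmidt and analytic ranks for trilinear forms,'' preprint (2021).
\bibitem{bart} H. Bart, I. Gohberg and M. A. Kaashoek, \emph{Minimal
Factorization of Matrix and Operator Functions} (Birkh\"auser, Basel, 1979).
\bibitem{gabriel} P. Gabriel, ``Unzerlegbare Darstellungen I,'' Manuscripta
Math. \textbf{6}, 71 (1972); I. N. Bernstein, I. M. Gel'fand and
V. A. Ponomarev, ``Coxeter functors and Gabriel's theorem,'' Russian Math.
Surveys \textbf{28}(2), 17 (1973).
\bibitem{bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie},
Chaps.~IV--VI (Hermann, Paris, 1968), Planche~V.
\end{thebibliography}
\end{document}
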